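\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand*{\F}{\mathbb F}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\R}{\mathbb R}
\newcommand*{\A}{\mathcal A}
\newcommand*{\B}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Conjugacy of shifts of finite type over free groups]{Separated graphs and the conjugacy problem\\ for shifts of finite type over free groups}
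\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that topological conjugacy of shifts of finite type over a nonabelian free group is undecidable. In fact, over every finitely generated group that is virtually free but not virtually cyclic, there is a single transitive shift of finite type whose conjugacy class no algorithm can recognize.

The shifts are built on the infinite Munn trees that form the tight spectrum of a finite separated graph. The main tool concerns locally defined permutations of these trees. We show that their displacements along homogeneous trees, which are elements of free groups, always come from a closed chain of relations in the monoid of the separated graph. This allows us to attach to each finitely presented group $\Gamma$ a computable family of shifts $Y_w$, such that $Y_w$ and $Y_{w'}$ are conjugate exactly when the words $w$ and $w'$ are equal in $\Gamma$.
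\end{abstract}

\subjclass[2020]{37B10, 20F10, 03D35, 20M18}
\keywords{Separated graph, Munn tree, shift of finite type, free group, conjugacy problem}

\maketitle
\tableofcontents

\section{Introduction}

Shifts of finite type are the dynamical systems given by finite lists of forbidden patterns, and a basic question is whether two such lists describe the same system up to topological conjugacy. Over $\Z$ the question goes back to Williams \cite{Williams}, who characterized conjugacy by strong shift equivalence of matrices and gave an algorithm for one-sided shifts. Shift equivalence is decidable \cite{KR88} but strictly weaker than conjugacy \cite{KR99}, and the existence of an algorithm for two-sided shifts became one of the central problems of the subject \cite{Boyle}. Over $\Z^d$ with $d\ge2$ there is no algorithm, because even emptiness is undecidable \cite{Berger}; see \cite{JV} for the exact complexity.

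The same reason applies to every group with undecidable emptiness problem, and for such groups there is a Rice theorem for dynamical properties \cite{CV}. Ballier and Stein \cite{BS} conjectured that this covers all finitely generated groups that are not virtually free. For virtually free groups this route is closed. By a theorem of Muller and Schupp \cite{MS}, one can decide emptiness and inclusion of shifts of finite type, and also whether a given local rule defines a conjugacy. Over free monoids, Aubrun and B\'eal \cite{AB} showed that conjugacy itself is decidable. To the best of our knowledge, the problem has remained open over the nonabelian free groups, whose shifts are studied for instance in \cite{Piantadosi,AL}.

Our aim is to settle it for these groups and for their finite extensions. We prove in Theorem~\ref{thm:main} that
\begin{quote}
\emph{over every finitely generated group that is virtually free but not virtually cyclic, there is a transitive shift of finite type $X$ such that no algorithm decides whether a given transitive shift of finite type is conjugate to $X$.}
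\end{quote}
In particular, this holds over the free group of rank two. The result comes from a more precise one. Given a finite presentation of a group $\Gamma$, we construct a free group $\F$ of finite rank and, effectively in a word $w$ in the generators of $\Gamma$, a shift of finite type $Y_w$ over $\F$ such that
\begin{equation}\label{eq:intro}
Y_w\cong Y_{w'}\quad\Longleftrightarrow\quad w=w'\text{ in }\Gamma
\end{equation}
(Theorem~\ref{thm:word}).

The construction rests on separated graphs. Ara and Goodearl \cite{AG} showed that these graphs encode presentations of conical commutative monoids. Ara, Buss and Dalla Costa \cite{ABD} described the inverse semigroup of a separated graph by Munn trees, and its tight spectrum by infinite trees subject to one condition at each vertex; see also \cite{AE,AL}. This description is the idea that we take from their work. In a tree of this kind the branches at a vertex can be exchanged independently of one another. Hence a locally defined object has to be valid for all combinations of branches at once, and this is a strong constraint.

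We apply the constraint to permutations of the vertices which are given by a local rule. Some of the trees are Cayley trees of free groups, and on such a tree a local permutation is a right translation by a group element, its \emph{displacement}. Theorem~\ref{thm:straight} says that the displacements on all these trees are read off simultaneously from one closed chain of relations in the monoid of the separated graph. It is an analogue for fundamental groups of the theorem of Ara and Exel \cite{AE} that this monoid embeds into the type semigroup. The proof removes the dependence on the outermost layer of a neighbourhood by taking maxima and minima, in the spirit of Marks' games \cite{Marks} and of round elimination \cite{Brandt}, and we observe that this operation is a deformation retraction. The space on which the retraction ends is a cube complex of the kind used to model concurrent moves \cite{AGh}.

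For a suitable separated graph, the pairs of displacements on two particular trees form Mihailova's subgroup \cite{Mihailova} of a product of two free groups. Membership in this subgroup is the word problem of $\Gamma$. A point of $Y_w$ consists of trees, each carrying at most one token, and a conjugacy must fix the trees and move the tokens. To prescribe the two displacements we allow \emph{holes}, at which a token is missing. Holes alone would prevent all motion. We therefore add further tokens, in the form of paths that join a hole to a vertex where the tree stops being homogeneous. These paths do not exist in the trees used for the obstruction, and in all other trees they fill the holes that are in the way.

The word problem has been used before to obtain undecidability for shifts over $\Z^2$ \cite{GJKS,CGHO}. On trees, the closest result that we know of is the recent theorem \cite{LCL} that constant-time solvability of locally checkable labeling problems is undecidable. That theorem concerns the existence of a local rule which need not be invertible, and we do not use it.

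Section~\ref{sec:prelim} collects definitions. In Section~\ref{sec:trees} we introduce the trees and their local permutations, and Section~\ref{sec:flows} contains the proof of Theorem~\ref{thm:straight}. The separated graph attached to a presentation is built in Section~\ref{sec:net}. In Section~\ref{sec:shifts} we define the shifts $Y_w$, prove \eqref{eq:intro}, and pass to virtually free groups. The only external results needed for the main theorem are the Curtis--Hedlund--Lyndon theorem, Mihailova's generating set and the Novikov--Boone theorem.

Our argument depends on the branching of the trees and on the noncommutativity of displacements. It therefore says nothing about Williams' problem over $\Z$. If the conjecture of Ballier and Stein holds, the virtually cyclic groups are the only finitely generated groups over which conjugacy can be decidable.

\section{Preliminaries}\label{sec:prelim}

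We write $\F(S)$ for the free group on a set $S$, and $|w|$ for the length of a reduced word $w$. The Cayley tree of $\F(S)$ has a directed edge labelled $s$ from $g$ to $gs$, for all $g\in\F(S)$ and $s\in S$.

\subsection{Shifts of finite type}
Let $G$ be a finitely generated group and $\B$ a finite set. The group acts on $\B^G$ by $(gy)(h)=y(g^{-1}h)$. A \emph{shift of finite type} is the set of all $y\in\B^G$ that avoid the translates of finitely many patterns with finite support. It is presented to an algorithm by listing $\B$ and these patterns, with the supports written as words in a fixed generating set.

A \emph{conjugacy} is an equivariant homeomorphism, and we write $X\cong Y$ if there is one from $X$ to $Y$. By the Curtis--Hedlund--Lyndon theorem, a map $\Phi$ between shifts is continuous and equivariant if and only if, for some $R$, the symbol $\Phi(y)(g)$ is a fixed function of the restriction of $g^{-1}y$ to the ball of radius $R$. We call $R$ a \emph{radius} of $\Phi$. A shift is \emph{transitive} if any two nonempty open subsets have intersecting translates.

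\subsection{Separated graphs and nets}
A \emph{separated graph} $(E,C)$ is a directed graph $E$ together with, for each vertex $v$, a partition $C_v$ of the set of edges leaving $v$. We only need separated graphs of the following form, for which we use the terminology of Petri nets.

\begin{definition}
A \emph{net} $N$ consists of a finite set $P$ of \emph{places}, a finite set $T$ of \emph{transitions}, and two nonempty subsets $\tau^-,\tau^+\subseteq P$ for each $\tau\in T$. We require each place to lie in at least one of these subsets, and we write $\tau\colon\tau^-\to\tau^+$.

The separated graph of $N$ has vertex set $T\sqcup P$. Each $\tau$ emits a set $X_\tau^-$ of edges, one to each place of $\tau^-$, and a set $X^+_\tau$ of edges, one to each place of $\tau^+$. We put $C_\tau=\{X^-_\tau,X^+_\tau\}$. Places emit no edges.
\end{definition}

A \emph{marking} is a function $m\colon P\to\N$. Subsets of $P$ are identified with their indicator functions. If $m\ge\tau^-$, then the \emph{step} $\tau$ leads from $m$ to $m-\tau^-+\tau^+$, and the step $\tau^{-1}$ leads back. A \emph{run} $\sigma$ is a finite sequence of consecutive steps, and $|\sigma|$ is their number. A \emph{loop at $m$} is a run from $m$ to $m$. Thus runs are the chains of relations in the commutative monoid presented by $\tau^-=\tau^+$, $\tau\in T$, which is the monoid of the separated graph \cite{AG}. For $S\subseteq T$, we denote by $\sigma_S\in\F(S)$ the word obtained from $\sigma$ by deleting all steps outside $S\cup S^{-1}$.

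A place $o$ is a \emph{register for $S\subseteq T$} if
$$\{\tau:o\in\tau^-\}=\{\tau:o\in\tau^+\}=S.$$

\subsection{Mihailova subgroups}
For a finitely presented group $\Gamma=\langle S\mid\mathcal R\rangle$, put
$$M=\{(u,v)\in\F(S)\times\F(S):u=v\text{ in }\Gamma\}.$$
This subgroup is generated by the pairs $(s,s)$, $s\in S$, and $(\varrho,1)$, $\varrho\in\mathcal R$ \cite{Mihailova}. By the Novikov--Boone theorem, $\Gamma$ can be chosen with unsolvable word problem. Both facts are proved in \cite[Chapter~IV]{LS}.

\section{The trees of a net}\label{sec:trees}

Throughout this section and the next, $N$ is a net and $m\subseteq P$ is a marking with values in $\{0,1\}$.

\begin{definition}\label{def:tree}
An \emph{$N$-tree} is a nonempty directed tree in which each vertex has a \emph{type} in $P$ and each edge has a \emph{type} in $T$, subject to the following condition. A vertex of type $p$ has one outgoing edge of type $\tau$ for each $\tau$ with $p\in\tau^-$, one incoming edge of type $\tau$ for each $\tau$ with $p\in\tau^+$, and no other edges.

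For a vertex $h$ of type $p$ we write $m(h)=m(p)$, and we call $h$ \emph{occupied} if $m(h)=1$.
\end{definition}

Subdivide each edge of type $\tau$ by a vertex lying over $\tau$. The condition above then becomes maximality of all local configurations for the separated graph of $N$. So the rooted $N$-trees are the tight filters over the places, as described in \cite[Section~5]{ABD}. We shall work directly with Definition~\ref{def:tree}.

Removing an edge $e$ splits an $N$-tree into a \emph{tail half} $A_e$ and a \emph{head half} $B_e$, each rooted at an endpoint of $e$. Two tail halves, or two head halves, of edges of the same type \emph{agree to depth $r$} if their subtrees of vertices at distance less than $r$ from the root are isomorphic, by a map that preserves roots, types and directions. Any two agree to depth $0$, and for each $r$ there are finitely many classes.

\begin{lemma}\label{lem:glue}
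\begin{enumerate}
\item Every place is the type of a vertex of some $N$-tree.
\item Let $h$ be a vertex of an $N$-tree. For each edge $e$ at $h$, replace the half not containing $h$ by any half of the same kind, tail or head, of an edge of the same type. The result is an $N$-tree.
\item If in \textup{(2)} each new half agrees with the old one to depth $r-1$, then for each edge $e$ at $h$ the half containing $h$ agrees with the old one to depth $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), start with one vertex and keep attaching the missing edges. Their new endpoints can be given types because the sets $\tau^\pm$ are nonempty. Part (2) holds because the condition at a vertex does not involve the types of its neighbours. Part (3) is immediate.
\end{proof}

\begin{notation}
Let $w\in\F(S)$ with $S\subseteq T$, and suppose that the types of all vertices within distance $\ell\ge|w|$ of $h$ are registers for $S$. We write $h\cdot w$ for the end of the walk from $h$ that spells $w$, where a letter $s^{-1}$ means crossing an edge of type $s$ backwards. Any word of length at most $\ell$ that represents $w$ leads to the same vertex.

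If $o$ is a register for $S$, then $\xi_o$ denotes the $N$-tree all of whose vertices have type $o$. It is the Cayley tree of $\F(S)$.
\end{notation}

\begin{definition}
A \emph{local permutation} of $(N,m)$ is a family $\phi=(\phi_\xi)$, where $\phi_\xi$ is a permutation of the occupied vertices of the $N$-tree $\xi$, such that the following holds for some $R$. The vertex $\phi_\xi(h)$ lies in the ball of radius $R$ about $h$, and every isomorphism from this ball onto the ball about $h'\in\xi'$ that takes $h$ to $h'$ also takes $\phi_\xi(h)$ to $\phi_{\xi'}(h')$.

Let $o\in m$ be a register for $S$. All vertices of $\xi_o$ look alike, so there is a unique $g_o(\phi)\in\F(S)$ such that $\phi_{\xi_o}(h)=h\cdot g_o(\phi)$ for all $h$. We call it the \emph{displacement} of $\phi$ at $o$.
\end{definition}

Loops give local permutations, as follows.

\begin{lemma}\label{lem:loop}
Let $\sigma$ be a loop at $m$ all of whose markings take values in $\{0,1\}$. There is a local permutation $\phi^\sigma$ of $(N,m)$ such that $\phi^\sigma_\xi(h)=h\cdot\sigma_S$ whenever $h$ is occupied and the types of all vertices within distance $|\sigma|$ of $h$ are registers for $S$.
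\end{lemma}
\begin{proof}
Consider a step $\tau$ from $m'$ to $m''$. Send each vertex with type in $\tau^-$ along its outgoing edge of type $\tau$, and fix the other vertices occupied under $m'$. The edges of type $\tau$ match the vertices with type in $\tau^-$ with the vertices with type in $\tau^+$. Moreover $m''$ is the disjoint union of $m'\setminus\tau^-$ and $\tau^+$. So we obtain a bijection from the vertices occupied under $m'$ onto those occupied under $m''$. To the step $\tau^{-1}$ we assign the inverse bijection, and we let $\phi^\sigma$ be the composite along $\sigma$. A vertex whose type is a register for $S$ is moved along the corresponding edge by each step in $S\cup S^{-1}$, and is fixed by every other step.
\end{proof}

\section{Flows}\label{sec:flows}

We now prove a converse of Lemma~\ref{lem:loop} at the level of displacements. A local permutation will be turned into a path in a space of flows, and this space will be retracted onto the flows that do not depend on the tree.

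\begin{definition}
A \emph{flow of depth $r$} assigns a real number $f(e)$ to every edge $e$ of every $N$-tree, depending only on the type of $e$ and on $A_e$ and $B_e$ up to agreement to depth $r$. These flows form a finite-dimensional vector space $V_r$, with $V_{r-1}\subseteq V_r$ and $V_0=\R^T$.

For an edge $e$ at a vertex $h$, put $f(h,e)=f(e)$ if $e$ leaves $h$, and $f(h,e)=-f(e)$ if $e$ enters $h$. The flow is \emph{closed} if $\sum_ef(h,e)=0$ at every vertex of every $N$-tree. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{e\text{ at }h}\lceil f(h,e)\rceil\le m(h)
\end{equation}
at every vertex of every $N$-tree. We denote by $K_r\subseteq V_r$ the set of admissible flows.
\end{definition}

One can think of $f(e)$ as the net number of tokens that have crossed $e$. The rounding in \eqref{eq:adm} says that a token in the middle of an edge is available at neither end.

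\begin{lemma}\label{lem:closed}
Every closed flow has depth $0$.
\end{lemma}
\begin{proof}
Let $f\in V_r$ be closed, with $r\ge1$, and let $e$ be an edge leaving $h$. Replace $B_e$ by a half that agrees with it to depth $r-1$. By Lemma~\ref{lem:glue}(3), the values of $f$ on the other edges at $h$ do not change. As $f$ is closed, neither does $f(e)$. The same argument at the head of $e$ applies to $A_e$. Hence $f\in V_{r-1}$, and we conclude by induction.
\end{proof}

\begin{proposition}\label{prop:retract}
The set $K_0$ is a strong deformation retract of $K_r$, for every $r$.
\end{proposition}
\begin{proof}
It suffices to retract $K_r$ onto $K_{r-1}$ for $r\ge1$. Given $f\in V_r$, let $(Q^+f)(e)$ be the largest value of $f(e)$ that can be obtained by replacing $B_e$ with a half that agrees with it to depth $r-1$. Let $(Q^-f)(e)$ be the smallest value that can be obtained by replacing $A_e$ in the same way. The maps $Q^\pm\colon V_r\to V_r$ are continuous and fix $V_{r-1}$ pointwise. Moreover $Q^-f\le f\le Q^+f$ and $Q^-Q^+f\in V_{r-1}$.

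We claim that if $f\in K_r$, then every $f'\in V_r$ with $f\le f'\le Q^+f$ is admissible. Fix a vertex $h$ of an $N$-tree $\xi$. For all edges $e$ leaving $h$ at once, replace $B_e$ by a half that attains $(Q^+f)(e)$, and call the new tree $\xi'$. By Lemma~\ref{lem:glue}, $\xi'$ is an $N$-tree, and for each edge at $h$ the half containing $h$ is unchanged to depth $r$. So in $\xi'$ the flow $f$ takes the old value of $Q^+f$ on the edges leaving $h$, and its own old value on the edges entering $h$. It follows that, for every $e$ at $h$, the number $f'(h,e)$ computed in $\xi$ is at most the number $f(h,e)$ computed in $\xi'$. Thus \eqref{eq:adm} for $f$ in $\xi'$ gives \eqref{eq:adm} for $f'$ in $\xi$, which proves the claim.

In the same way, modifying the tail halves of the edges entering $h$, we see that every $f'$ with $Q^-f\le f'\le f$ is admissible. The required deformation moves $f$ along the segment to $Q^+f$, and then along the segment to $Q^-Q^+f$.
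\end{proof}

Give $\R^T$ its standard structure of cube complex, with vertex set $\Z^T$.

\begin{lemma}\label{lem:cubes}
The set $K_0$ is a subcomplex of $\R^T$. An edge path in $K_0$ that starts at $0$ spells a run starting at $m$, and this run is a loop if the endpoint of the path is a closed flow.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:glue}(1), a vector $v\in\R^T$ lies in $K_0$ if and only if
\begin{equation}\label{eq:K0}
\sum_{\tau\in T}\lceil v_\tau\rceil\,\tau^--\sum_{\tau\in T}\lfloor v_\tau\rfloor\,\tau^+\le m
\end{equation}
as functions on $P$. If $v$ satisfies \eqref{eq:K0}, then so does every point of the cube $\prod_\tau[\lfloor v_\tau\rfloor,\lceil v_\tau\rceil]$. Hence $K_0$ is a subcomplex. For $z\in\Z^T$ put $m_z=m+\sum_\tau z_\tau(\tau^+-\tau^-)$. By \eqref{eq:K0}, the edge that starts at $z$ and increases the coordinate $\tau$ lies in $K_0$ exactly when $m_z\ge\tau^-$, and then the step $\tau$ leads from $m_z$ to the marking at the other end. Finally, $z$ is closed exactly when $m_z=m$.
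\end{proof}

For $S\subseteq T$, let $L_S\subseteq\R^S$ be the set of points with at most one non-integer coordinate. This is the Cayley graph of $\Z^S$, and its universal cover is the Cayley tree of $\F(S)$. A path in $L_S$ from $0$ to a lattice point therefore determines an element of $\F(S)$, the endpoint of its lift. We say that the path \emph{reads} this element, which depends only on the homotopy class relative to the endpoints.

\begin{theorem}\label{thm:straight}
Let $\phi$ be a local permutation of $(N,m)$. Then there is a loop $\sigma$ at $m$ such that
$$\sigma_S=g_o(\phi)$$
for every $S\subseteq T$ and every register $o\in m$ for $S$.
\end{theorem}
\begin{proof}
We regard $N$-trees as metric trees with edges of length one. For an occupied vertex $k$ of $\xi$, let $\gamma_k\colon[0,1]\to\xi$ be the geodesic of constant speed from $k$ to $\phi_\xi(k)$. For an edge $e$ at $h$ and a point $x\in\xi$, let $\lambda_{h,e}(x)\in[0,1]$ be the distance from $h$ to the point of $e$ nearest to $x$. Define
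$$f_t(h,e)=\sum_{k\text{ occupied}}\big(\lambda_{h,e}(\gamma_k(t))-\lambda_{h,e}(k)\big),\qquad t\in[0,1].$$
This changes sign when $h$ is replaced by the other endpoint of $e$. If $R$ is the constant of $\phi$, then only vertices $k$ within distance $R$ of $e$ contribute. So $t\mapsto f_t$ is a continuous path in $V_r$, where $r=2R+1$, and $f_0=0$.

If $x\ne h$, then $\lambda_{h,e}(x)>0$ for exactly one edge $e$ at $h$. If $x=h$, there is no such edge. Since $\lambda_{h,e}(k)$ is an integer, we get
\begin{equation}\label{eq:token}
\sum_{e\text{ at }h}\big\lceil\lambda_{h,e}(\gamma_k(t))-\lambda_{h,e}(k)\big\rceil=\mathbf 1_{k=h}-\mathbf 1_{\gamma_k(t)=h}.
\end{equation}
Summing over $k$ and using that the ceiling is subadditive, we see that $f_t\in K_r$. For $t=1$ all terms in \eqref{eq:token} are integers before rounding, and the right-hand sides add up to $0$ because $\phi_\xi$ is a permutation. Hence $f_1$ is closed, and $f_1\in\Z^T$ by Lemma~\ref{lem:closed}.

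By Proposition~\ref{prop:retract}, the path $(f_t)$ is homotopic in $K_r$, relative to its endpoints, to a path in $K_0$. By cellular approximation we may take this to be an edge path. By Lemma~\ref{lem:cubes} it spells a loop $\sigma$ at $m$.

Now let $o\in m$ be a register for $S$. Any flow $f$ has the same value $f_s$ on all edges of type $s$ of $\xi_o$. If $f$ is admissible, then \eqref{eq:adm} at a vertex of $\xi_o$ says that
$$\sum_{s\in S}\big(\lceil f_s\rceil+\lceil-f_s\rceil\big)\le1,$$
that is, at most one $f_s$ is not an integer. So $\rho(f)=(f_s)_{s\in S}$ defines a continuous map $\rho\colon K_r\to L_S$. On $K_0$ it is the coordinate projection, and therefore the image of the edge path reads $\sigma_S$.

On the other hand, in $\xi_o=\F(S)$ the geodesic $\gamma_k$ is the translate by $k$ of the geodesic $\gamma_1$ from $1$ to $g_o(\phi)$. Hence the $s$-coordinate of $\rho(f_t)$ is the total signed length that $\gamma_1$ has travelled along edges of type $s$ up to time $t$. In other words, $t\mapsto\rho(f_t)$ is the projection of $\gamma_1$ to $L_S$, and it reads $g_o(\phi)$. The two paths in $L_S$ are homotopic, so $\sigma_S=g_o(\phi)$.
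\end{proof}

\begin{corollary}\label{cor:holes}
Suppose that $N$ has exactly two places $o$ and $n$, both registers for $T$. Then $g_o(\phi)=1$ for every local permutation $\phi$ of $(N,\{o\})$.
\end{corollary}
\begin{proof}
Since $n\in\tau^-\cap\tau^+$ for all $\tau$, no step starts at the marking $\{o\}$. So the only loop is the empty one.
\end{proof}

\begin{example}
The trees in Corollary~\ref{cor:holes} are just the subsets of $\F(T)$. The corollary says that a local rule which permutes every subset of a free group must be the identity on the whole group. Counting the elements that cross an edge only shows that the displacement lies in the commutator subgroup. It is the noncommutative information in Theorem~\ref{thm:straight} that we shall need.
\end{example}

\section{The net of a finitely presented group}\label{sec:net}

\noindent\textbf{Standing assumption:} \emph{from now on, $\Gamma=\langle S\mid\mathcal R\rangle$ is a finite presentation with $|S|\ge2$ and nonempty relators, and $M$ is its Mihailova subgroup.}

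\medskip

Let $S_1$ and $S_2$ be disjoint copies of $S$. We identify each $\F(S_i)$ with $\F(S)$ when no confusion can arise. Let $\Theta$ be the finite directed graph, with edges labelled in $S_1\cup S_2$, that consists of a base vertex $*$ and the following cycles at $*$. For each $s\in S$ there is a cycle spelling the two copies of $s$, one after the other. For each relator there is a cycle spelling its copy over $S_1$, with inverse letters given by edges that point backwards. A closed walk at $*$ yields a pair in $\F(S_1)\times\F(S_2)$ by separating the two kinds of letters, and the pairs obtained in this way form $M$.

\begin{definition}\label{def:net}
The net $N$ of the presentation has the following places:
\begin{enumerate}[(a)]
\item the \emph{junctions}, which are the vertices of $\Theta$, a place $c_\varepsilon$ for each edge $\varepsilon$ of $\Theta$, and places $a_s,b_s$ for each $s\in S_1\cup S_2$;
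\item two places $o_1,o_2$;
\item two \emph{holes} $n_1,n_2$.
\end{enumerate}
Its transitions are
\begin{align*}
\varepsilon'&\colon\{q\}\to\{c_\varepsilon,a_s\},\qquad\varepsilon''\colon\{c_\varepsilon,b_s\}\to\{q'\}&&\text{for $\varepsilon$ from $q$ to $q'$ with label $s$,}\\
s&\colon\{a_s,o_i,n_i\}\to\{b_s,o_i,n_i\}&&\text{for }s\in S_i,\\
\delta_p&\colon\{p\}\to\{p\}&&\text{for each junction }p.
\end{align*}
We put $m=\{*,o_1,o_2,n_1,n_2\}$. Deleting the two holes from $N$ and $m$ gives a net $N^\circ$ and a marking $m^\circ$. For $i=1,2$, we let $N_i$ be the net with places $o_i,n_i$ and transitions $s\colon\{o_i,n_i\}\to\{o_i,n_i\}$, $s\in S_i$.
\end{definition}

A vertex of an $N$-tree is called a junction or a hole if its type is one. The following facts are read off from the definition.
\begin{enumerate}[(T1)]
\item Every vertex of an $N$-tree has degree at least $3$. This is the purpose of the transitions $\delta_p$.
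\item The places $o_i$ and $n_i$ are registers for $S_i$. If a vertex of one of these two types has no junction within distance $\ell$, then all vertices within distance $\ell$ of it have type $o_i$ or $n_i$.
\item The $N$-trees without holes are the $N^\circ$-trees. The $N$-trees without junctions are the $N_1$-trees and the $N_2$-trees. The tree $\xi_{o_i}$ is both an $N^\circ$-tree and an $N_i$-tree.
\end{enumerate}

\begin{lemma}\label{lem:runs}
Every marking reached by a run from $m$ takes values in $\{0,1\}$, and
$$\{(\sigma_{S_1},\sigma_{S_2}):\sigma\text{ a loop at }m\}=M.$$
The same holds for $N^\circ$ and $m^\circ$.
\end{lemma}
\begin{proof}
Along a run, the places $o_i$ and $n_i$ keep the value $1$ and never prevent a step. The steps $\delta_p^{\pm1}$ change neither the marking nor the two words, so we ignore them. Consider the part of the marking that lies on the junctions, and let $\varepsilon$ denote an edge of $\Theta$ with label $s$. At $\{q\}$, the available steps are $\varepsilon'$ for the edges leaving $q$ and $(\varepsilon'')^{-1}$ for the edges entering $q$. At $\{c_\varepsilon,a_s\}$ they are $(\varepsilon')^{-1}$ and $s$. At $\{c_\varepsilon,b_s\}$ they are $s^{-1}$ and $\varepsilon''$. So no other markings occur, and runs are the walks in the graph obtained from $\Theta$ by cutting each edge into three, with the label on the middle piece.
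\end{proof}

\begin{proposition}\label{prop:mih}
If $\phi$ is a local permutation of $(N^\circ,m^\circ)$, then $(g_{o_1}(\phi),g_{o_2}(\phi))\in M$.
\end{proposition}
\begin{proof}
Combine Theorem~\ref{thm:straight} and Lemma~\ref{lem:runs}.
\end{proof}

\section{Shifts associated to group presentations}\label{sec:shifts}

We keep the net $N$ and the marking $m$ of Definition~\ref{def:net}. Note that holes are occupied under $m$. Their tokens will be removed in Definition~\ref{def:Yw}.

\subsection{Decorations and tokens}

\begin{definition}\label{def:decoration}
A \emph{decoration} of an $N$-tree puts an arrow on each edge, independently of the direction of the edge, and paints some of the arrows red. The following must hold at each vertex $h$.
\begin{enumerate}[(D1)]
\item At most one arrow points away from $h$, and at most one red arrow points to $h$.
\item Suppose that an arrow points away from $h$. If a red arrow points to $h$, then the outgoing arrow is red. If the outgoing arrow is red and no red arrow points to $h$, then $h$ is a junction.
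\item Suppose that no arrow points away from $h$, in which case $h$ is called a \emph{sink}. If a red arrow points to $h$, then $h$ is a hole. Otherwise $h$ is occupied.
\end{enumerate}
\end{definition}

By (D1), all arrows point towards one sink or towards one end of the tree. By (D1) and (D2), the red arrows, if there are any, form a single path to this sink or end, and this path starts at a junction or comes from an end. A decoration with a sink and finitely many red arrows is called a \emph{token}. There are two kinds of tokens:
\begin{itemize}
\item for each occupied vertex $h$, the token $[h]$ with sink $h$ and no red arrows;
\item for each junction $j$ and each hole $h$, the token $[j,h]$ with sink $h$ whose red path goes from $j$ to $h$.
\end{itemize}

\begin{lemma}\label{lem:isolated}
In the product topology on the decorations of an $N$-tree, every token is isolated, and every other decoration is a limit of distinct decorations that are not tokens.
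\end{lemma}
\begin{proof}
A token is determined by the edges that meet its sink or its red path. In any other decoration, either the arrows point towards an end or the red path comes from an end. By (T1) this end is a limit of other ends. Moving it to a nearby end changes the decoration only outside a large ball.
\end{proof}

Let $\A$ be any finite set containing all triples $(\tau,p,q)$ with $p\in\tau^-$ and $q\in\tau^+$, and at least one further letter $\mathsf u$. Put $\F=\F(\A)$. In an $N$-tree, give the label $(\tau,p,q)$ to each edge of type $\tau$ that goes from a vertex of type $p$ to a vertex of type $q$. The edges leaving a vertex have distinct labels, and so do the edges entering it. Hence the tree embeds in the Cayley tree of $\F$, preserving labels and directions, and the embedding is unique up to left translation. We call the images \emph{embedded trees}. The type of a vertex of an embedded tree can be read from any of its edges.

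Let $Y$ be the set of all families of pairwise vertex-disjoint decorated embedded trees. We encode such a family as a configuration on $\F$. The symbol at $g$ is $0$ if $g$ lies on no tree. Otherwise it lists the labels, directions, arrows and colours of the edges of the tree at $g$. Definitions~\ref{def:tree} and~\ref{def:decoration} only restrict the individual symbols. The remaining condition is that, for each $a\in\A$, the symbols at $g$ and $ga$ give the same information about the edge between them. So $Y$ is a shift of finite type.

For a hole $h$ of an embedded tree, let $\dist(h)\in\N\cup\{\infty\}$ be the distance to the nearest junction of that tree. If it is finite, let $j(h)$ be the nearest junction for which $h^{-1}j(h)$ comes first in a fixed lexicographic order.

\begin{definition}\label{def:Yw}
Let $w\in\F(S)$ and $\ell\ge|w|$. Put $w_1=w\in\F(S_1)$ and $w_2=1\in\F(S_2)$. For a hole $h$ of type $n_i$, define the token
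$$\iota_{w,\ell}(h)=\begin{cases}[j(h),h]&\text{if }\dist(h)\le\ell,\\ [h\cdot w_i]&\text{if }\dist(h)>\ell.\end{cases}$$
Let $Y_{w,\ell}\subseteq Y$ consist of the families in which no tree is decorated by $\iota_{w,\ell}(h)$ for one of its holes $h$. We write $Y_w=Y_{w,|w|}$.
\end{definition}

By (T2), the vertex $h\cdot w_i$ is defined and has type $o_i$ or $n_i$, so it is occupied. The map $\iota_{w,\ell}$ is injective on the holes of each tree, because the walk spelling $w_i$ can be retraced. Whether a decoration equals $\iota_{w,\ell}(h)$ is determined by the ball of radius $\ell+1$ about $h$. Thus $Y_w$ is a shift of finite type, and a list of forbidden patterns can be computed from $w$.

\begin{lemma}\label{lem:transitive}
The shift $Y_w$ is transitive, and the zero configuration is its only fixed point.
\end{lemma}
\begin{proof}
Let $y,y'\in Y_w$ and $R\in\N$. Delete from both the trees that do not meet the ball of radius $R$ about $1$. The exponent sum of $\mathsf u$ is constant on each tree, so it lies in $[-R,R]$ on the remaining ones. Hence the union of $y$ and $\mathsf u^{2R+1}y'$ belongs to $Y_w$. It agrees with $y$ on that ball, and with $\mathsf u^{2R+1}y'$ on the translated ball. This proves transitivity.

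A fixed point is a constant configuration. Suppose that its symbol is not $0$. Then each label in the symbol occurs on an outgoing and on an incoming edge, and exactly one of the two arrows on these edges points away from the vertex. By (T1) there are at least two labels, which contradicts (D1).
\end{proof}

\subsection{Conjugacies from relations}

Let $\psi=(\psi_\xi)$ be a translation invariant family of permutations of the tokens of the embedded trees $\xi$. We call $\psi$ \emph{bounded} if the following holds for some $R$: it fixes the tokens with more than $R$ red arrows, it moves each sink by at most $R$, and the image of a token is determined by that token and the ball of radius $R$ about its sink.

A bounded family induces a bijection of $Y$. We apply $\psi$ to each tree that is decorated by a token, and leave the other trees as they are. The symbols change only within distance $2R$ of a sink, and the change is determined by a bounded neighbourhood of that sink. So this bijection is continuous and equivariant, and by compactness it is a conjugacy. It follows that
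\begin{equation}\label{eq:bounded}
Y_{w,\ell}\cong Y_{w',\ell'}\quad\text{if}\quad\psi\circ\iota_{w,\ell}=\iota_{w',\ell'}\text{ for some bounded }\psi.
\end{equation}

\begin{lemma}\label{lem:threshold}
We have $Y_w\cong Y_{w,\ell}$ for all $\ell\ge|w|$.
\end{lemma}
\begin{proof}
The injective maps $\iota_{w,|w|}$ and $\iota_{w,\ell}$ differ only at the holes with $|w|<\dist(h)\le\ell$. There their values are $[h\cdot w_i]$ and $[j(h),h]$. These pairs of tokens are pairwise disjoint, and they contain none of the common values of the two maps. Exchanging the two tokens of each pair gives a bounded family, and \eqref{eq:bounded} applies.
\end{proof}

\begin{proposition}\label{prop:complete}
If $w=w'$ in $\Gamma$, then $Y_w\cong Y_{w'}$.
\end{proposition}
\begin{proof}
We have $(w^{-1}w',1)\in M$. By Lemma~\ref{lem:runs} there is a loop $\sigma$ at $m$, with markings in $\{0,1\}$, such that $\sigma_{S_i}=w_i^{-1}w_i'$ for $i=1,2$. Put $\ell=|w|+|\sigma|$, so that $\ell\ge|w'|$ as well. Using the local permutation of Lemma~\ref{lem:loop}, define a bounded family by
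$$\psi_\xi[h]=[\phi^\sigma_\xi(h)],\qquad\psi_\xi[j,h]=[j,h].$$
Let $h$ be a hole of type $n_i$. If $\dist(h)\le\ell$, then $\iota_{w,\ell}(h)=\iota_{w',\ell}(h)$, and $\psi$ fixes this token. If $\dist(h)>\ell$, then by (T2) all vertices within distance $|\sigma|$ of $h\cdot w_i$ have type $o_i$ or $n_i$. Hence
$$\phi^\sigma_\xi(h\cdot w_i)=(h\cdot w_i)\cdot\sigma_{S_i}=h\cdot w_i'.$$
Thus $\psi\circ\iota_{w,\ell}=\iota_{w',\ell}$. By \eqref{eq:bounded} and Lemma~\ref{lem:threshold}, we get $Y_w\cong Y_{w,\ell}\cong Y_{w',\ell}\cong Y_{w'}$.
\end{proof}

\subsection{Relations from conjugacies}

For an embedded tree $\xi$, let $Y_w(\xi)$ be the set of points of $Y_w$ whose only tree is $\xi$. We identify it with the set of decorations of $\xi$ that are allowed in $Y_w$.

\begin{lemma}\label{lem:rigid}
Let $\Phi\colon Y_w\to Y_{w'}$ be a conjugacy. For every embedded tree $\xi$, it maps $Y_w(\xi)$ onto $Y_{w'}(\xi)$, and the tokens in $Y_w(\xi)$ onto the tokens in $Y_{w'}(\xi)$.
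\end{lemma}
\begin{proof}
By Lemma~\ref{lem:transitive}, $\Phi$ preserves the zero configuration. Let $R$ be a radius of $\Phi$, and let $y\in Y_w(\xi)$. Then $\Phi(y)$ is not zero, and it vanishes at distance more than $R$ from $\xi$.

Let $\xi'$ be one of the trees of $\Phi(y)$. By (T1), each edge of $\xi'$ lies on a bi-infinite geodesic of $\xi'$. In the Cayley tree, a bi-infinite geodesic that stays at bounded distance from a subtree is contained in it. So $\xi'$ is a subgraph of $\xi$. A vertex of $\xi'$ has the same type in both trees, since the type is read from any edge, and hence it has the same degree in both. As $\xi$ is connected, $\xi'=\xi$.

This shows that $\Phi(Y_w(\xi))\subseteq Y_{w'}(\xi)$, and the same argument for $\Phi^{-1}$ gives equality. By Lemma~\ref{lem:isolated}, the tokens are exactly the isolated points of these two spaces.
\end{proof}

\begin{proposition}\label{prop:sound}
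If $Y_w\cong Y_{w'}$, then $w=w'$ in $\Gamma$.
\end{proposition}
\begin{proof}
Let $\Phi$ be a conjugacy. We use it only on trees without holes and on trees without junctions, where there are no tokens of the form $[j,h]$.

If $\xi$ is an embedded $N^\circ$-tree, then no token is forbidden. By Lemma~\ref{lem:rigid}, the formula
$$\Phi[h]=[\phi_\xi(h)]$$
defines a permutation $\phi_\xi$ of its occupied vertices. If $\xi$ is an embedded $N_i$-tree, then $h\mapsto h\cdot w_i$ permutes its vertices, and the tokens allowed in $Y_w$ are the $[h\cdot w_i]$ with $h$ of type $o_i$. The same holds for $w'$. So the formula
$$\Phi[h\cdot w_i]=[\phi^i_\xi(h)\cdot w'_i]$$
defines a permutation $\phi^i_\xi$ of the vertices of type $o_i$.

We check that $\phi$ is a local permutation of $(N^\circ,m^\circ)$. The embedded $N^\circ$-trees with an occupied vertex at $1$ form a compact space, in which two trees are close when they agree on a large ball. The configuration given by $\xi$ and the token $[1]$ depends continuously on $\xi$. Its image under $\Phi$ has exactly one sink, and having a sink at a given element of $\F$ is an open condition. Hence $\xi\mapsto\phi_\xi(1)$ is locally constant. By compactness it is bounded and depends only on a ball of fixed radius. Equivariance of $\Phi$ extends this to all occupied vertices and makes it independent of the embedding. The same argument, with the token $[1\cdot w_i]$, shows that $\phi^i$ is a local permutation of $(N_i,\{o_i\})$.

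Both formulas apply to an embedded copy of $\xi_{o_i}$. By Corollary~\ref{cor:holes}, $\phi^i$ is the identity on this tree. Therefore
$$[h\cdot w_i\,g_{o_i}(\phi)]=\Phi[h\cdot w_i]=[h\cdot w_i'],$$
and so $g_{o_i}(\phi)=w_i^{-1}w_i'$. Proposition~\ref{prop:mih} now gives $(w^{-1}w',1)\in M$, which means that $w=w'$ in $\Gamma$.
\end{proof}

Propositions~\ref{prop:complete} and~\ref{prop:sound}, together with Lemma~\ref{lem:transitive}, give the following.

\begin{theorem}\label{thm:word}
Let $\Gamma=\langle S\mid\mathcal R\rangle$ be a finitely presented group, and let $\F$ be a free group of sufficiently large finite rank. There is a computable family $(Y_w)_{w\in\F(S)}$ of transitive shifts of finite type over $\F$ such that $Y_w\cong Y_{w'}$ if and only if $w=w'$ in $\Gamma$.
\end{theorem}

\subsection{Virtually free groups}

We can now prove the result announced in the introduction.

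\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group that is virtually free but not virtually cyclic, for instance a free group of finite rank at least two. There is a transitive shift of finite type $X$ over $G$ such that no algorithm decides whether a given transitive shift of finite type over $G$ is conjugate to $X$. In particular, conjugacy of shifts of finite type over $G$ is undecidable.
\end{theorem}
\begin{proof}
Choose $\Gamma$ with unsolvable word problem. The group $G$ has a nonabelian free normal subgroup of finite index. Passing to characteristic subgroups of it, we find such subgroups of arbitrarily large rank. So we may assume that the group $\F$ of Theorem~\ref{thm:word} is a normal subgroup of finite index in $G$.

Extend the points of $Y_w$ to $G$ by putting a new symbol $\star$ outside $\F$, and let
$$\widetilde Y_w=\bigsqcup_{g\F\in G/\F}gY_w.$$
This is a transitive shift over $G$. It is of finite type, with forbidden patterns computable from $w$. Indeed, it is defined by three conditions: the set of positions not carrying $\star$ is invariant under right multiplication by the letters of $\A$ and their inverses; this set meets every left translate of a fixed transversal of $\F$ exactly once; and the forbidden patterns of $Y_w$ do not occur.

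Put $X=\widetilde Y_1$, where $1$ is the empty word. A conjugacy $\Phi\colon Y_w\to Y_{w'}$ extends to a conjugacy $\widetilde Y_w\to\widetilde Y_{w'}$ by $gy\mapsto g\Phi(y)$. So whether $\widetilde Y_w\cong X$ depends only on the image of $w$ in $\Gamma$. Let $\Lambda\subseteq\Gamma$ be the set of images for which this holds. It contains the identity.

We claim that $\Lambda$ is finite. The pieces $gY_w$ are clopen, $\F$-invariant and transitive under $\F$. Hence they are the minimal nonempty clopen $\F$-invariant subsets of $\widetilde Y_w$. A conjugacy $\widetilde Y_w\to X$ must therefore map $Y_w$ onto one of the pieces $gY_1$, and it does so $\F$-equivariantly. If the same piece occurs for $w$ and for $w'$, then $Y_w\cong Y_{w'}$, and $w=w'$ in $\Gamma$ by Theorem~\ref{thm:word}. Thus $|\Lambda|\le[G:\F]$.

Suppose that an algorithm as in the statement exists. Fix one word for each element of $\Lambda$. Given $w$, decide whether $\widetilde Y_w\cong X$. If not, then $w\ne1$ in $\Gamma$. If so, enumerate the consequences of the relators until $w$ is found to be equal to one of the fixed words, and check whether this is the word chosen for the identity. This solves the word problem of $\Gamma$, a contradiction.
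\end{proof}

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:main}. No computable function of two conjugate shifts of finite type over $G$ bounds the least radius of a conjugacy between them. Moreover, the set of non-conjugate pairs is not recursively enumerable.
\end{corollary}
\begin{proof}
The statement that a given local rule defines a bijection between two given shifts of finite type is a sentence of monadic second-order logic on the Cayley graph of $G$. The truth of such sentences is decidable \cite{MS}. There are finitely many local rules of each radius, so the conjugate pairs are recursively enumerable. Either a computable bound or an enumeration of the non-conjugate pairs would now decide conjugacy.
\end{proof}

In particular, no countable effective list of computable invariants classifies shifts of finite type over $G$ up to conjugacy.

\begin{remark}
Let $K$ be a field, and let $C_K(X)$ be the algebra of locally constant functions from a shift $X$ to $K$. A $G$-graded isomorphism between the crossed products $C_K(X)\rtimes G$ and $C_K(X')\rtimes G$ restricts to an isomorphism $C_K(X)\cong C_K(X')$, and hence gives a homeomorphism between $X$ and $X'$. This homeomorphism is equivariant, because all invertible homogeneous elements of a given degree induce the same automorphism of the commutative algebra. Conversely, a conjugacy gives a graded isomorphism. So, for $G$ as in Theorem~\ref{thm:main}, graded isomorphism of the crossed products of shifts of finite type is undecidable too. By contrast, the inverse semigroup of a separated graph determines the separated graph \cite[Section~4]{ABD}, so that isomorphism of these semigroups is decidable for finite graphs.
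\end{remark}

\begin{thebibliography}{99}

\bibitem{AGh} A. Abrams and R. Ghrist, \emph{State complexes for metamorphic robots}, Int. J. Robotics Res. \textbf{23} (2004).

\bibitem{ABD} P. Ara, A. Buss and A. Dalla Costa, \emph{Inverse semigroups of separated graphs and associated algebras}, arXiv preprint, 2024.

\bibitem{AE} P. Ara and R. Exel, \emph{Dynamical systems associated to separated graphs, graph algebras, and paradoxical decompositions}, Adv. Math. \textbf{252} (2014).

\bibitem{AG} P. Ara and K. R. Goodearl, \emph{Leavitt path algebras of separated graphs}, J. Reine Angew. Math. \textbf{669} (2012).

\bibitem{AL} P. Ara and M. Lolk, \emph{Convex subshifts, separated Bratteli diagrams, and ideal structure of tame separated graph algebras}, Adv. Math. \textbf{328} (2018).

\bibitem{AB} N. Aubrun and M.-P. B\'eal, \emph{Tree-shifts of finite type}, Theoret. Comput. Sci. \textbf{459} (2012).

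\bibitem{BS} A. Ballier and M. Stein, \emph{The domino problem on groups of polynomial growth}, Groups Geom. Dyn. \textbf{12} (2018).

\bibitem{Berger} R. Berger, \emph{The undecidability of the domino problem}, Mem. Amer. Math. Soc. \textbf{66} (1966).

\bibitem{Boyle} M. Boyle, \emph{Open problems in symbolic dynamics}, Contemp. Math. \textbf{469}, Amer. Math. Soc., 2008.

\bibitem{Brandt} S. Brandt, \emph{An automatic speedup theorem for distributed problems}, Proc. ACM Symposium on Principles of Distributed Computing, 2019.

\bibitem{CV} N. Carrasco-Vargas, \emph{Subshifts on groups and computable analysis}, arXiv:2505.14247.

\bibitem{CGHO} N. Chandgotia, S. Gangloff, B. Hellouin de Menibus and P. Oprocha, \emph{Undecidability of the block gluing classes of homshifts}, arXiv:2507.21342.

\bibitem{LCL} \emph{Constant-time solvability of locally checkable problems on trees is undecidable, and so is the solvability of synchronous Byzantine tasks with five processes}, arXiv:2612.12370.

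\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Continuous combinatorics of abelian group actions}, arXiv:1803.03872.

\bibitem{JV} E. Jeandel and P. Vanier, \emph{Hardness of conjugacy, embedding and factorization of multidimensional subshifts}, J. Comput. System Sci. \textbf{81} (2015).

\bibitem{KR88} K. H. Kim and F. W. Roush, \emph{Decidability of shift equivalence}, Lecture Notes in Math. \textbf{1342}, Springer, 1988.

\bibitem{KR99} K. H. Kim and F. W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. (2) \textbf{149} (1999).

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Marks} A. S. Marks, \emph{A determinacy approach to Borel combinatorics}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem{Mihailova} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958).

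\bibitem{MS} D. E. Muller and P. E. Schupp, \emph{The theory of ends, pushdown automata, and second-order logic}, Theoret. Comput. Sci. \textbf{37} (1985).

\bibitem{Piantadosi} S. T. Piantadosi, \emph{Symbolic dynamics on free groups}, Discrete Contin. Dyn. Syst. \textbf{20} (2008).

\bibitem{Williams} R. F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. (2) \textbf{98} (1973); errata, ibid. \textbf{99} (1974).

\end{thebibliography}

\end{document}
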